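\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Dom}{\mathbf{Dom}}
\newcommand{\Sig}{\mathbf{Sig}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fun}{\operatorname{Fun}}
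\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\Exp}{\operatorname{Exp}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\Bool}{\mathsf{Bool}}

\title{A Univalent Type of All Types in Polynomial Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitary polynomial functors model the simply typed $\lambda$-calculus, and passing from sets to groupoids makes this model compatible with the symmetries of polynomials. We show that polynomial functors between presheaf $\infty$-categories model dependent type theory, with sums, products, intensional identity types, general recursion and a type of all types. Moreover, this type of all types is univalent. The universe comes from the fact that suitably bounded presheaf $\infty$-categories, with slice projections as morphisms, themselves form such a presheaf $\infty$-category. As a consequence, homotopy type theory is consistent with the existence of a non-trivial subuniverse which is closed under dependent sums and products and is equivalent to one of its own members. No such subuniverse can be a set, and ours is not $n$-truncated for any~$n$.
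\end{abstract}

\section{Introduction}

Quantitative semantics interprets a program as a power series, whose monomials record how the input is used. It originates in Girard's normal functors~\cite{Gir88}, which are the finitary polynomial functors between categories of families of sets. In that model, currying forgets the automorphisms of monomials~\cite{Gir88,Tay89}. Finster, Mimram, Lucas and Seiller~\cite{FMLS} repaired this by taking polynomials in groupoids, with all constructions performed up to homotopy, and proposed to continue with $\infty$-groupoids. Harington and Mimram have since allowed more general arities, decomposed the model through spans~\cite{HM24}, and constructed $\infty$-categorical models of linear logic~\cite{HM25}.

These homotopical models interpret simple types. Two features of the dependent type theory in which they are described are missing from them. One is the dependency of types on terms. The other is a universe. The latter is tied to the size problem met in~\cite{FMLS}: the obvious candidate for the exponential of a type $I$ is $I\to\Type$, and using it requires the logically inconsistent assumption $\Type:\Type$.

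We show here that polynomial functors have both features, and that their universe contains itself. We define an $\infty$-category $\Dom$ of \emph{domains}, which are certain presheaf $\infty$-categories, and finitary polynomial functors. It has a class of display maps, which play the role of dependent types. They are closed under dependent sums and products, and support identity types, booleans and fixed points. There is a domain $U$ such that, for every domain~$\Gamma$,
\[
  \Map_{\Dom}(\Gamma,U)\;\simeq\;\{\text{display maps over }\Gamma\}
\]
as spaces. Every domain is a closed type, including $U$ itself. Thus $U$ is a type of all types, and the equivalence says that it is univalent (Theorem~\ref{thm:model}).

This has a consequence which can be stated in homotopy type theory (HoTT)~\cite{HoTT} without mentioning polynomials. It is consistent that there is a property of types such that the type $\sD$ of all types with this property
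\begin{itemize}[nosep]
\item contains the unit type and is closed under $\Sigma$ and $\Pi$,
\item is equivalent to one of its own members,
\item is not $n$-truncated for any $n$.
\end{itemize}
Furthermore, every endomap of a member of $\sD$ has a fixed point, and hence so does every function $\sD\to\sD$ (Theorem~\ref{thm:hott}). Girard's paradox~\cite{Gir72} does not lead to a contradiction, because every member of $\sD$ is inhabited: it is a universe of data types for a programming language, living in a consistent logic.

Models of $\Type:\Type$ in ordered domains are classical~\cite{Car86,Tay86}. Their universes are sets of codes, and such a universe cannot be univalent unless it is trivial (Proposition~\ref{prop:sharp}). It is not enough to identify the codes of equivalent types afterwards, since this changes the universe, which then has no reason to be among the types. Categories were used as domains for the calculus of constructions by Hyland and Pitts~\cite{HP89}, and second-order quantification was studied in settings related to normal functors by Lamarche~\cite{Lam88} and Hasegawa~\cite{Has}. Uemura constructed a universe which is univalent and impredicative~\cite{Uem18}, but does not contain itself. To our knowledge, no non-trivial univalent type of all types was known.

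We use several existing ideas. Dependent products are categories of sections of a fibration, as in~\cite{Gir86,CGW89}, with cartesian transformations as morphisms, as is usual in stable domain theory. Context extension is Artin gluing along a polynomial functor, which Carboni and Johnstone~\cite{CJ95} showed to produce presheaf categories. The self-referential definition of the universe follows the pattern of Uemura's definition of opetopes~\cite{Uem25} and of the decomposition space of intervals~\cite{GKT18}. The passage to HoTT is that of natural models~\cite{Awo18}, with univalence understood as in~\cite{GK17}.

Our proofs are carried out externally, in classical $\infty$-category theory, and have not been formalized. As in the bicategory of~\cite{FMLS}, the equations of the model are equivalences: we do not construct a strict model of the pure type system $\lambda{*}$.

Section~\ref{sec:poly} collects the facts we need about polynomial functors. Domains, the universe and dependent sums are constructed in Section~\ref{sec:dom}, and dependent products in Section~\ref{sec:pi}. The remaining structure is the subject of Section~\ref{sec:model}. In Section~\ref{sec:hott} we transfer the result to HoTT.

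\section{Polynomial functors}
\label{sec:poly}

The material of this section is standard, see~\cite{CJ95,Web07} for ordinary categories and~\cite{GHK22} for families of spaces. We include short proofs for the generality we need.

\subsection{Presheaves}

We work in ZFC with a proper class of inaccessible cardinals, and \emph{small} refers to the first of them. From now on, \emph{category} means $\infty$-category. We write $\Sp$ for the category of small spaces and $\CAT$ for the category of large categories. Given a category $\cA$, we write $\cA^\simeq$ for its space of objects and $\cA^\omega$ for its full subcategory of compact objects. A map of spaces is an \emph{embedding} when it is the inclusion of a union of components. A \emph{weakly contractible limit} is the limit of a diagram indexed by a small category whose classifying space is contractible, for instance a pullback. A natural transformation is \emph{cartesian} when its naturality squares are pullbacks.

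For a small category $C$, we write $\Psh(C)$ for the category of presheaves of spaces, $h_c$ for the presheaf represented by $c$, and $C/X$ for the category of elements of a presheaf $X$. An object $a$ of a cocomplete category is an \emph{atom} when $\Map(a,-)$ preserves small colimits. We use the following facts from~\cite{HTT}.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A functor $f:C\to D$ is a right fibration exactly when every $C/c\to D/f(c)$ is an equivalence. Hence, if $g$ is a right fibration, then $f$ is one if and only if $gf$ is. The construction $X\mapsto C/X$ identifies $\Psh(C)$ with the category of small right fibrations over $C$, and $X$ is representable exactly when $C/X$ has a terminal object.
\item\label{P2} We have $\Psh(C)/X\simeq\Psh(C/X)$. The projection $\Psh(C)/X\to\Psh(C)$ preserves and reflects colimits, weakly contractible limits and compactness.
\item\label{P3} The compact objects of $\Psh(C)$ are the retracts of finite colimits of representables. The atoms are the retracts of representables, and they are all representable exactly when $C$ is idempotent complete. If $D$ is a small full subcategory of a locally small cocomplete category~$\cA$, consisting of atoms which jointly detect equivalences, then $\cA\simeq\Psh(D)$ by the restricted Yoneda embedding \cite[\S5.1.6]{HTT}.
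\item\label{P4} In $\Psh(C)$, filtered colimits commute with finite limits, and \emph{descent} holds: if $P=\colim_iP_i$, then pullback gives an equivalence $\Psh(C)/P\simeq\lim_i\Psh(C)/P_i$, whose inverse takes colimits \cite[\S6.1.3]{HTT}.
\end{enumerate}

\subsection{Operations and arities}

\begin{definition}
A functor between presheaf categories is a \emph{finitary polynomial functor}, or is simply \emph{polynomial}, when it preserves filtered colimits and weakly contractible limits.
\end{definition}

\begin{lemma}
\label{lem:normal}
Let $\cA$ be a presheaf category and $F:\cA\to\Psh(C)$ a functor. Put $P=F(1)$, and let $R:\cA\to\Psh(C)/P\simeq\Psh(C/P)$ be the induced functor. The following are equivalent:
\begin{enumerate}[(i),nosep]
\item $F$ is polynomial;
\item $R$ preserves filtered colimits and has a left adjoint $L$;
\item for all $c$ and $p\in P(c)$, the functor sending $x$ to the fiber of $F(x)(c)\to P(c)$ over $p$ is corepresented by a compact object.
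\end{enumerate}
The space of polynomial functors equipped with an identification $F(1)\simeq P$ is thus equivalent to the space of functors $a:C/P\to\cA^\omega$, by the formula
\[
  F(x)(c)=\sum_{p\in P(c)}\Map(a(p),x).
\]
\end{lemma}
\begin{proof}
Assume (i). By \ref{P2}, $R$ preserves filtered colimits and weakly contractible limits, and it preserves the terminal object. The limit of a diagram is unchanged if we add to the indexing category a terminal object, sent to $1$, and this makes the indexing category weakly contractible. So $R$ preserves all small limits, and (ii) follows from the adjoint functor theorem. Under (ii), the functor in (iii) is $R(-)(p)\simeq\Map(Lh_p,-)$, which preserves filtered colimits. Under (iii), $R$ preserves limits and filtered colimits, since these are computed pointwise, and (i) follows from \ref{P2}. The last assertion is the Yoneda lemma, with $a(p)=Lh_p$.
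\end{proof}

We think of $P$ as the presheaf of \emph{operations} of $F$, and call $a(p)$ the \emph{arity} of $p$.

\begin{lemma}
\label{lem:closure}
Identities, constant functors and composites of polynomial functors are polynomial. So are finite limits of polynomial functors, and colimits of small diagrams of polynomial functors and cartesian transformations. In particular, sums of polynomial functors indexed by small spaces are polynomial.
\end{lemma}
\begin{proof}
The first assertion is clear, as filtered categories are weakly contractible, and the case of finite limits follows from \ref{P4}. Let $F=\colim_iF_i$, with cartesian transition maps. By descent, $F_i(x)\simeq F(x)\times_{F(1)}F_i(1)$. Every point of $F(1)(c)$ comes from some $F_i(1)(c)$, so condition (iii) of Lemma~\ref{lem:normal} passes from the $F_i$ to $F$.
\end{proof}

\section{The category of domains}
\label{sec:dom}

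\subsection{Signatures}

A space is \emph{countable} when it has countably many components and countable homotopy groups. Equivalently, it is the homotopy type of a countable CW complex. Such spaces are closed under finite colimits, finite limits and retracts.

\begin{definition}
A \emph{signature} is an essentially small, idempotent complete category $C$ such that $(C/c)^\simeq$ is countable for every object $c$. A \emph{domain} is a category equivalent to $\Psh(C)$ for some signature $C$. We write $\Dom$ for the subcategory of $\CAT$ consisting of domains and polynomial functors.
\end{definition}

Only the slices of a signature are bounded. For instance, every small space $I$ is a signature, whose domain is the category $\Sp/I$ of families indexed by $I$. By \ref{P3}, a signature is recovered from its domain as the full subcategory of atoms. The terminal object of $\Dom$ is $1=\Psh(\emptyset)$.

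\begin{lemma}
\label{lem:sig}
Let $C$ be a signature and $X$ a presheaf on $C$.
\begin{enumerate}[(a),nosep]
\item The category $C/X$ is a signature.
\item If $X$ is compact, then $(C/X)^\simeq$ is countable.
\item If $C$ has a terminal object, then $C^\simeq$ and the mapping spaces of $C$ are countable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The slices of $C/X$ are slices of $C$. A retract of $h_c\to X$ in $\Psh(C)/X$ has as source a retract of $h_c$, which is representable. So $C/X$ is idempotent complete.

(b) The functor $X\mapsto(C/X)^\simeq=\colim_{c\in C^\simeq}X(c)$ preserves colimits and sends representables to countable spaces. We conclude by \ref{P3}.

(c) The space $C^\simeq\simeq(C/1)^\simeq$ is countable, and $\Map(c',c)$ is a fiber of $(C/c)^\simeq\to C^\simeq$.
\end{proof}

\subsection{The domain of all domains}

We write $\Sig$ for the category of signatures and right fibrations. Its mapping spaces are unions of components of spaces of functors. Let $T$ be its full subcategory on the signatures which have a terminal object. By Lemma~\ref{lem:sig}(c), the category $T$ is essentially small.

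\begin{proposition}
\label{prop:terminal}
The category $T$ is a signature, and it is a terminal object of $\Sig$.
\end{proposition}
\begin{proof}
For a signature $C$, \ref{P1} and Lemma~\ref{lem:sig}(a) give $\Sig/C\simeq\Psh(C)$. The objects whose source lies in $T$ correspond to the representables. For $t\in T$, we thus obtain a canonical equivalence
\begin{equation}
\label{eq:slice}
  t\;\simeq\;T/t,\qquad c\longmapsto(t/c\to t),
\end{equation}
which is natural in $t\in T^\simeq$. In particular, $(T/t)^\simeq$ is countable.

Let $X$ be a retract of $h_t$ in $\Psh(T)$, with section $i:X\to h_t$ and retraction $r$. Over $X$, the identity is a retract of $r$. Composing with $i$, we see that $i$ is a retract of $ir:h_t\to h_t$ in $\Psh(T)/h_t\simeq\Psh(T/t)$. The object $ir$ is representable, and $T/t\simeq t$ is idempotent complete. So $i$ is representable, and so is $X$. Hence $T$ is a signature.

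Let $t\in T$. By \ref{P1}, a right fibration $t\to T$ consists of an object $t'\in T$ and an equivalence $t\simeq T/t'$. By the naturality of \eqref{eq:slice}, these form the space of objects $t'$ equipped with an equivalence $t\simeq t'$, which is contractible.

Now let $C$ be any signature. It is the colimit of its slices $C/c$. Indeed, this already holds for the spaces of chains $c_0\to\dots\to c_n$, because $\colim_c\Map(c_n,c)$ is contractible. By \ref{P1}, a functor $C\to T$ is a right fibration exactly when its restriction to every $C/c$ is one. Therefore
\[
  \Map_{\Sig}(C,T)\;\simeq\;\lim_{c}\,\Map_{\Sig}(C/c,T),
\]
which is a limit of contractible spaces.
\end{proof}

\begin{definition}
The \emph{universe} is the domain $U=\Psh(T)$.
\end{definition}

By Proposition~\ref{prop:terminal}, the functor $X\mapsto T/X$ is an equivalence $U\simeq\Sig/T\simeq\Sig$.

\begin{corollary}
\label{cor:mono}
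The slices of $U$ are exactly the domains, up to equivalence. The functor $U\to\CAT$ which sends $X$ to $U/X$, and acts on morphisms by composition, is a monomorphism: for every category $K$, the map $\Map(K,U)\to\Map(K,\CAT)$ is an embedding.
\end{corollary}
\begin{proof}
Under $U\simeq\Sig$, this functor is $C\mapsto\Psh(C)$, acting on morphisms by left Kan extension. The map $\Map(C,D)\to\Map(\Psh(C),\Psh(D))$ is an embedding, whose image consists of the functors preserving colimits and representables. Every equivalence of domains lies in this image, since the representables are the atoms. The functor is therefore an embedding on mapping spaces and on spaces of objects, which is to say a monomorphism.
\end{proof}

\subsection{Dependent types}

\begin{definition}
A \emph{type} over a domain $\Gamma$ is a polynomial functor $A:\Gamma\to U$. A \emph{term} of $A$ is a polynomial functor $F:\Gamma\to U$ together with a natural transformation $F\to A$. We write $\Gamma.A$ for the comma category whose objects are triples
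\[
  \bigl(x\in\Gamma,\ y\in U,\ y\to A(x)\bigr),
\]
abbreviated $(x,y)$. A \emph{display map} over $\Gamma$ is a functor equivalent, over $\Gamma$, to a projection $\Gamma.A\to\Gamma$.
\end{definition}

The transformation in a term is not required to be cartesian. The fiber of $\Gamma.A$ over $x$ is the domain $U/A(x)$. The projection is both a cocartesian and a cartesian fibration: a morphism $u:x\to x'$ acts by the functors $u_!\dashv u^*$ of composition with, and pullback along, $A(u)$.

We first recall the description of a gluing as a presheaf category, following~\cite{CJ95}. A \emph{sieve} in a category $D$ is a full subcategory $C$ such that every object with a morphism to an object of $C$ lies in $C$. Its \emph{complement} is the full subcategory on the other objects. Given small categories $C$ and $E$ and a functor $a:E\to\Psh(C)$, put $R(x)(e)=\Map(a(e),x)$, and let $\Gl(a)$ be the category of triples $(x\in\Psh(C),\,z\in\Psh(E),\,z\to R(x))$.

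\begin{lemma}
\label{lem:glue}
There is a small category $D$, containing $C$ as a sieve with complement $E$ and satisfying $h_e|_C\simeq a(e)$, such that $\Gl(a)\simeq\Psh(D)$ and the projection to $\Psh(C)$ is restriction. Conversely, if $C$ is a sieve in a small category $D$, with complement $E$, and $a(e)=h_e|_C$, then $\Psh(D)\simeq\Gl(a)$ over $\Psh(C)$.
\end{lemma}
\begin{proof}
Colimits in $\Gl(a)$ are computed componentwise. The object $(h_c,\emptyset)$ corepresents $(x,z)\mapsto x(c)$. The object $(a(e),h_e)$, with the structure map given by the identity of $a(e)$, corepresents $(x,z)\mapsto z(e)$. These objects are atoms and jointly detect equivalences. We take for $D$ the full subcategory they span, and apply \ref{P3}. The mapping spaces of $D$ can be read off from these two descriptions.

Conversely, restriction gives maps $X(e)=\Map(h_e,X)\to\Map(a(e),X|_C)$, hence a functor $\Phi:\Psh(D)\to\Gl(a)$ with $\Phi X=(X|_C,X|_E)$. It sends the representables to the atoms above, and $\Map(h_d,X)\to\Map(\Phi h_d,\Phi X)$ is an equivalence for all $d$ and $X$. So $\Phi$ is inverse to the restricted Yoneda equivalence.
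\end{proof}

\begin{lemma}
\label{lem:ext}
Let $A$ be a type over $\Gamma$.
\begin{enumerate}[(a),nosep]
\item The category $\Gamma.A$ is a domain.
\item A functor from a domain to $\Gamma.A$ is polynomial if and only if its components in $\Gamma$ and in $U$ are polynomial.
\item An object $(x,y)$ is compact if and only if $x$ and $y$ are compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $\Gamma=\Psh(C)$ with $C$ a signature, put $E=T/A(1)$, and let $a:E\to\Gamma^\omega$ be the arity functor of $A$. Then $\Gamma.A\simeq\Gl(a)\simeq\Psh(D)$ as in Lemma~\ref{lem:glue}. An idempotent of $D$ lies in $C$ or in $E$, and splits there. For $c\in C$ we have $D/c\simeq C/c$. For $e\in E$ we have
\[
  (D/e)^\simeq\;\simeq\;(C/a(e))^\simeq\sqcup(E/e)^\simeq,
\]
which is countable by Lemma~\ref{lem:sig}. So $D$ is a signature.

(b) Colimits in $\Gamma.A$ are computed componentwise. So are weakly contractible limits, because $A$ preserves them.

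(c) We have
\begin{equation}
\label{eq:maps}
  \Map\bigl((x,y),(x',y')\bigr)\simeq\Map(x,x')\times_{\Map(y,A(x'))}\Map(y,y').
\end{equation}
If $x$ and $y$ are compact, this preserves filtered colimits in $(x',y')$. Conversely, the projections to $\Gamma$ and $U$ have right adjoints $x\mapsto(x,A(x))$ and $y\mapsto(1,y\times A(1))$. These preserve filtered colimits, so the projections preserve compact objects.
\end{proof}

By (b), display maps are morphisms of $\Dom$, and terms of $A$ are the sections of $\Gamma.A\to\Gamma$ in $\Dom$. Also by (b), for every $\sigma:\Delta\to\Gamma$ in $\Dom$, the pullback of categories $\Delta\times_\Gamma\Gamma.A=\Delta.(A\sigma)$ is a pullback in $\Dom$. In particular, the display maps are exactly the pullbacks of
\[
  p:U.\id=\Fun([1],U)\longrightarrow U,
\]
the functor sending a morphism to its target.

\subsection{Dependent sums and univalence}

Display maps have a description which does not mention the universe.

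\begin{proposition}
\label{prop:display}
Let $C$ and $D$ be signatures. A functor $\Psh(D)\to\Psh(C)$ is a display map if and only if it preserves compact objects and is restriction along an inclusion of $C$ as a sieve in $D$. Consequently, display maps are closed under composition, and include the equivalences and all the maps $\Gamma\to1$.
\end{proposition}
\begin{proof}
A display map has these properties by Lemma~\ref{lem:ext} and its proof. Conversely, let $E$ be the complement of the sieve. It is closed under retracts in $D$, and $(E/e)^\simeq$ is a union of components of $(D/e)^\simeq$. So $E$ is a signature, and $\Psh(E)\simeq U/P$ for some $P\in U$ by Corollary~\ref{cor:mono}. The presheaves $a(e)=h_e|_C$ are compact by assumption. Hence the composite
\[
  A:\Psh(C)\xrightarrow{\ R\ }\Psh(E)\simeq U/P\longrightarrow U
\]
is polynomial. By Lemma~\ref{lem:glue}, $\Psh(D)\simeq\Gl(a)\simeq\Psh(C).A$ over $\Psh(C)$.

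For the last assertion, a sieve in a sieve is a sieve, and both $D$ and $\emptyset$ are sieves in $D$.
\end{proof}

Closure under composition provides dependent sums: for types $A$ over $\Gamma$ and $B$ over $\Gamma.A$, there is a type $\Sigma_AB$ with $\Gamma.\Sigma_AB\simeq\Gamma.A.B$ over $\Gamma$. The following shows that it is unique, and hence stable under substitution.

\begin{proposition}[Univalence]
\label{prop:univalence}
For every domain $\Gamma$, the map
\[
  \Map_{\Dom}(\Gamma,U)\longrightarrow(\Dom/\Gamma)^\simeq,\qquad A\longmapsto\Gamma.A,
\]
is an embedding, whose image is the space of display maps.
\end{proposition}
\begin{proof}
The cocartesian fibration $\Gamma.A\to\Gamma$ is classified by $x\mapsto U/A(x)$. Consider
\[
  \Map(\Gamma,U)\longrightarrow\Map(\Gamma,\CAT)\longrightarrow(\CAT/\Gamma)^\simeq.
\]
The first map is an embedding by Corollary~\ref{cor:mono}. The second is unstraightening, and it is an embedding because every equivalence over $\Gamma$ preserves cocartesian morphisms. Finally, $\Map_{\Dom}(\Gamma,U)$ is a union of components of the first space, and $(\Dom/\Gamma)^\simeq$ is a union of components of the last one, since equivalences are polynomial.
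\end{proof}

\section{Dependent products}
\label{sec:pi}

\subsection{Polynomials in two variables}

We first give a criterion for a functor on an extended context to be polynomial. Let $A$ be a type over $\Delta$, and $F:\Delta.A\to U$ any functor. We write $F_z:U/A(z)\to U$ for its restriction to the fiber over $z$. For $u:z\to z'$, the cartesian morphisms $(z,u^*y)\to(z',y)$ induce a transformation $\mu_u:F_z\,u^*\to F_{z'}$.

\begin{lemma}
\label{lem:separate}
The functor $F$ is polynomial if and only if
\begin{enumerate}[(a),nosep]
\item every $F_z$ is polynomial,
\item every $\mu_u$ is cartesian, and
\item the functor $z\mapsto F_z(1)=F(z,A(z))$ is polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $F$ is polynomial. The inclusions of the fibers and the section $z\mapsto(z,A(z))$ are polynomial by Lemma~\ref{lem:ext}(b), which gives (a) and (c). For $y\to y'$ in the fiber over $z'$, the object $(z,u^*y)$ is the pullback of $(z,u^*y')\to(z',y')\leftarrow(z',y)$, as one sees on each component. Since $F$ preserves pullbacks, (b) follows.

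Conversely, assume (a)--(c). We check condition (iii) of Lemma~\ref{lem:normal}. Fix $t\in T$ and a point of $F(1)(t)$, and let $G:\Delta.A\to\Sp$ be the corresponding fiber of $F(-)(t)$. Then $G$ also satisfies (a)--(c), and $G(1)$ is contractible. By (c), the functor $z\mapsto G_z(1)$ is corepresented by a compact object $z_0$, with universal element $\xi_0\in G_{z_0}(1)$. By (a), the fiber of $G_{z_0}$ over $\xi_0$ is corepresented by a compact object $y_0\in U/A(z_0)$, with universal element $\xi\in G(z_0,y_0)$. This element induces a commutative square
\[
\begin{array}{ccc}
  \Map\bigl((z_0,y_0),(z,y)\bigr)&\longrightarrow&G_z(y)\\
  \big\downarrow&&\big\downarrow\\
  \Map(z_0,z)&\xrightarrow{\ \simeq\ }&G_z(1).
\end{array}
\]
On the fibers over $u:z_0\to z$, the upper map is the composite
\[
  \Map_{U/A(z_0)}(y_0,u^*y)\longrightarrow G_{z_0}(u^*y)\times_{G_{z_0}(1)}\{\xi_0\}\xrightarrow{\ \mu_u\ }G_z(y)\times_{G_z(1)}\{u\xi_0\}.
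\]
The first arrow is an equivalence by the choice of $y_0$, and the second by (b). So $G$ is corepresented by $(z_0,y_0)$, which is compact by Lemma~\ref{lem:ext}(c).
\end{proof}

\subsection{The category of sections}

Fix a type $A$ over $\Gamma$ and a type $B$ over $\cX=\Gamma.A$. We write $\cX_x=U/A(x)$ for the fiber over $x$, and $B_x$ for the restriction of $B$ to it.

We begin with the dependent product in $\CAT$, enlarging the universe of categories as needed. Since $\cX\to\Gamma$ is a cartesian fibration, there is a cocartesian fibration $\cN\to\Gamma$ such that functors $\Delta\to\cN$ over $\Gamma$ are naturally the same as functors $\Delta\times_\Gamma\cX\to U$. Its fibers are $\Fun(\cX_x,U)$, and $u:x\to x'$ acts by $f\mapsto fu^*$ \cite[Corollary~3.2.2.12]{HTT}. The functor $B$ is a section of $\cN$. Taking the slice over this section in each fiber gives a cocartesian fibration $\cE\to\Gamma$ with fibers $\Fun(\cX_x,U)/B_x$, in which $u$ acts by
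\begin{equation}
\label{eq:transport}
  (f\to B_x)\longmapsto(fu^*\to B_xu^*\to B_{x'}).
\end{equation}
A functor $\Delta\to\cE$ over $\Gamma$ is a functor $F:\Delta\times_\Gamma\cX\to U$ with a transformation to the restriction of $B$. In other words, naturally in $\Delta$,
\begin{equation}
\label{eq:cat-pi}
  \Map_{\CAT/\Gamma}(\Delta,\cE)\;\simeq\;\Map_{\CAT/\cX}(\Delta\times_\Gamma\cX,\ \cX.B).
\end{equation}

Let $\cF_x$ be the subcategory of $\cE_x$ whose objects are the $f\to B_x$ with $f$ polynomial, and whose morphisms are the cartesian transformations $f\to f'$ over $B_x$. The functors $u^*$ preserve all limits and colimits, so \eqref{eq:transport} preserves these subcategories. They therefore assemble into a subcategory $\cF$ of $\cE$, which is a cocartesian fibration over $\Gamma$ with the same transport.

Restriction along the section $x\mapsto(x,A(x))$ gives a functor
\[
  \varepsilon:\cF\to U,\qquad(f\to B_x)\longmapsto f(1).
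\]
It inverts cocartesian morphisms, because $u^*1=1$. Its restriction $\varepsilon_x:\cF_x\to U$ is a right fibration. Indeed, cartesian transformations into $f$ correspond to morphisms $P\to f(1)$, through $P\mapsto f\times_{f(1)}P$, and their sources are polynomial by Lemma~\ref{lem:closure}. Thus $\cF_x/f\simeq U/f(1)$. We write $\cF_x(P)$ for the fiber of $\varepsilon_x$ over $P$. It is a space, covariant in $x$ and contravariant in $P$.

\begin{lemma}
\label{lem:limits}
The functor $P\mapsto\cF_x(P)$ sends small colimits in $U$ to limits.
\end{lemma}
\begin{proof}
Let $P=\colim_iP_i$. By descent, a functor $f:\cX_x\to U/P$ preserving the terminal object is the same as a compatible family of such functors $f_i=f\times_PP_i$. As functors to $U$, we have $f=\colim_if_i$, with cartesian transition maps. By Lemma~\ref{lem:closure}, $f$ is polynomial if and only if all the $f_i$ are. Finally, $\Nat(f,B_x)\simeq\lim_i\Nat(f_i,B_x)$.
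\end{proof}

The next lemma is the main step: the space of polynomial sections itself depends polynomially on the parameter.

\begin{lemma}
\label{lem:formula}
For every $t\in T$, the functor $x\mapsto\cF_x(h_t)$ takes small values and is polynomial.
\end{lemma}
\begin{proof}
Let $K=T/t$, with terminal object $\star$, so that $U/h_t\simeq\Psh(K)$. Put $Q=B(1)$, and let $R_B:\cX\to U/Q$ and $L_B\dashv R_B$ be given by Lemma~\ref{lem:normal}. A point $b\in Q(t)$ induces $b_!:U/h_t\to U/Q$. For $k\in K$, write
\[
  L_B\,b_!(h_k)=(x_k,y_k).
\]
This is an arity of $B$, so $x_k$ and $y_k$ are compact by Lemma~\ref{lem:ext}(c). We leave their dependence on $b$ implicit. Let $Z$ be the small space of triples
\[
  b\in Q(t),\qquad a:K\to U^\omega,\qquad\alpha:y_\bullet\to a,
\]
where $\alpha$ is a transformation of functors $K\to U$. Define
\begin{equation}
\label{eq:H}
  H(x)=\sum_{(b,a,\alpha)\in Z}\Map(x_\star,x)\times_{\Map(y_\star,A(x))}\Map(a_\star,A(x)).
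\end{equation}
In this pullback, $v:x_\star\to x$ is sent to the composite $y_\star\to A(x_\star)\to A(x)$, and $m:a_\star\to A(x)$ is sent to $m\alpha_\star$. The three mapping spaces are polynomial in $x$, because $x_\star$, $y_\star$ and $a_\star$ are compact and $A$ is polynomial. So $H$ is polynomial by Lemma~\ref{lem:closure}. We show that $H(x)\simeq\cF_x(h_t)$, naturally in $x$.

Consider a point $(b,a,\alpha,v,m)$ of $H(x)$, together with its homotopy between the two maps $y_\star\to A(x)$. We view $a_k$ as an object of $\cX_x$ through $a_k\to a_\star\to A(x)$. Define $R:\cX_x\to\Psh(K)$ by
\[
  R(y)(k)=\Map_{\cX_x}(a_k,y),
\]
and let $f$ be its composite with the projection $U/h_t\to U$. A point $\varphi$ of $R(y)(k)$ determines a morphism $(x_k,y_k)\to(x,y)$ of $\cX$, with components $x_k\to x_\star\to x$ and $\varphi\alpha_k$. By adjunction, this defines a transformation $f\to B_x$. These formulas are functorial jointly in the point of $H$ and in $(x,y)\in\cX$. By \eqref{eq:cat-pi}, they define a functor from the category of elements of $H$ to $\cE$, over $\Gamma$. It sends all morphisms to cocartesian ones, since $\Map(a_k,u^*y)\simeq\Map(u_!a_k,y)$. We thus have a map $H(x)\to\cF_x(h_t)$ which is natural in $x$.

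It remains to see that it is an equivalence for each fixed $x$. By Lemma~\ref{lem:normal}, a polynomial functor $f:\cX_x\to U$ with $f(1)=h_t$ is the same as a functor $K\to\cX_x^\omega$. Since $\star$ is terminal, this is the same as a pair $(a,m)$. Let $R:\cX_x\to U/h_t$ and $L\dashv R$ be associated with $f$, and let $\iota:\cX_x\to\cX$ be the inclusion. A transformation $f\to B\iota$ induces a map $h_t=f(1)\to Q$, that is, a point $b\in Q(t)$. The space of transformations inducing a given $b$ is
\[
  \Nat(b_!R,\,R_B\iota)\simeq\Nat(L_Bb_!R,\,\iota)\simeq\Nat(L_Bb_!,\,\iota L)\simeq\Nat_K\bigl((x_\bullet,y_\bullet),(x,a_\bullet)\bigr).
\]
The first two equivalences come from $L_B\dashv R_B$ and $L\dashv R$. The third holds because $L_Bb_!$ preserves colimits, and is therefore the left Kan extension of its restriction to $K$. By \eqref{eq:maps}, and because $\star$ is terminal, the last space is
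\[
  \Map(x_\star,x)\times_{\Map(y_\star,A(x))}\Nat(y_\bullet,a).
\]
Summing over $b$, $a$ and $m$ gives $H(x)$. Read from right to left, these equivalences are the construction of the previous paragraph.
\end{proof}

\subsection{The closed structure}

\begin{theorem}
\label{thm:pi}
There is a type $\Pi_AB$ over $\Gamma$ with an equivalence
\[
  \Map_{\Dom/\Gamma}(\Delta,\ \Gamma.\Pi_AB)\;\simeq\;\Map_{\Dom/\Gamma.A}(\Delta\times_\Gamma\Gamma.A,\ \Gamma.A.B),
\]
natural in $\Delta\in\Dom/\Gamma$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:limits} and~\ref{lem:formula}, the right fibration $\varepsilon_x:\cF_x\to U$ is represented by the presheaf
\[
  (\Pi_AB)(x):\ t\longmapsto\cF_x(h_t).
\]
The fibration $\varepsilon_x$ is functorial in $x$, and the Yoneda embedding of $U$ is fully faithful. So we obtain a functor $\Pi_AB:\Gamma\to U$ and an equivalence $\cF\simeq\Gamma.\Pi_AB$ over $\Gamma$, under which $\varepsilon$ is the projection to $U$. The functor $\Pi_AB$ is polynomial by Lemma~\ref{lem:formula}.

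Let $\Delta\to\Gamma$ be a morphism of $\Dom$. Both sides of the claimed equivalence are unions of components of the corresponding sides of \eqref{eq:cat-pi}, so it is enough to check that they match. Let $s:\Delta\to\cE$ correspond to $F:\Delta\times_\Gamma\cX\to U$ with its transformation to $B$. By the definition of $\cF$, the functor $s$ factors through $\cF$ exactly when $F$ satisfies conditions (a) and (b) of Lemma~\ref{lem:separate}. In that case, by Lemma~\ref{lem:ext}(b), it is polynomial exactly when $\varepsilon s$ is, which is condition (c). Together, these conditions say that $F$ is polynomial. By Lemma~\ref{lem:ext}(b) again, this means that the corresponding functor to $\cX.B$ is polynomial.
\end{proof}

This equivalence contains both the $\beta$- and the $\eta$-rule. Since $\Delta$ is arbitrary, it also shows that dependent products are stable under substitution. Taking $\Gamma=1$ and $B$ constant, we see that $\Dom$ is cartesian closed.

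\subsection{Comparison with the simply typed model}
\label{sec:compare}

The signatures which are spaces form a sieve $\Sp$ in $U\simeq\Sig$, which is the slice over the one-point signature. If $B$ takes values in $\Sp$, then so does every $f$ over $B_x$, and hence so does $\Pi_AB$. Take for $t$ the one-point signature. Then $f$ is corepresented by a compact object, and the Yoneda lemma gives
\begin{equation}
\label{eq:web}
  (\Pi_AB)(x)\;\simeq\sum_{m\in\Exp(A(x))}B(x,m),\qquad\text{where}\quad\Exp(X)=\bigl((U/X)^\omega\bigr)^\simeq.
\end{equation}
For constant types given by spaces $I$ and $J$, this is $\Exp(I)\times J$. This is the formula for the internal hom of~\cite{FMLS}, with compact spaces over $I$ in place of finite sets over $I$. The exponential used there is a union of components of ours.

The domain $\Sp$ is the one associated with the one-point space. It is thus a smaller universe which contains itself, whose types are the categories $\Sp/I$, and which is closed under products indexed by arbitrary types. By \eqref{eq:web}, the function type from $I$ to this universe is $\Exp(I)$. So the naive definition $\Exp(I)=(I\to\Type)$ is correct when it is read inside the model. This smaller universe is not closed under sums, since $\Fun([1],\Sp)$ is not of the form $\Sp/I$. This is why we use signatures.

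\begin{remark}
Arities which are not sets are forced on us by type dependency. The functor sending a cospan of spaces $y\to X\leftarrow y'$ to its pullback has a single operation, whose arity is a cospan of points. It interprets the identity type below. The functor sending $X$ to the cospan $X\to X^2\leftarrow X$ of diagonals also has finite sets as arities. Their composite is $X\mapsto\Map(S^1,X)$.
\end{remark}

\section{A model of dependent type theory}
\label{sec:model}

\subsection{Identity types}

Let $A$ be a type over $\Gamma$. The objects of $\Gamma.A\times_\Gamma\Gamma.A$ are triples $(x,y,y')$ with $y$ and $y'$ over $A(x)$. We define a type over this domain by
\[
  \Id_A(x,y,y')=y\times_{A(x)}y'.
\]
It is polynomial by Lemma~\ref{lem:closure}. Let $\cI_A$ be the extended context. Its objects are pairs of an object $x\in\Gamma$ and a span $y\leftarrow r\to y'$ in $U/A(x)$. The polynomial functor $\refl:\Gamma.A\to\cI_A$ sends $(x,y)$ to the identity span of $y$. Both constructions commute with substitution in $\Gamma$.

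\begin{proposition}
\label{prop:id}
Let $C$ be a type over $\cI_A$, and $d$ a term of $C\circ\refl$. There is a term $j$ of $C$ such that $j\circ\refl\simeq d$ as terms.
\end{proposition}
\begin{proof}
Let $\pi:\cI_A\to\Gamma.A$ send a span to its apex $(x,r)$. It is polynomial, and $\pi\circ\refl\simeq\id$. The two legs of a span define a morphism to it from the identity span of its apex. This gives a transformation $\refl\circ\pi\to\id$, whose restriction along $\refl$ is the identity. We take for $j$ the polynomial functor $d\pi$, with the transformation $d\pi\to C\circ\refl\circ\pi\to C$.
\end{proof}

\begin{remark}
In the universe $\Sp$, the proofs of $\Id(I,J)$ are the spans $I\xleftarrow{u}R\xrightarrow{v}J$, which are the linear maps of~\cite{HM24}. By \eqref{eq:transport}, the coercion from $I$ to $J$ defined by the eliminator is the linear functor $v_!u^*:\Sp/I\to\Sp/J$. Linear implication thus appears in the model as an identity type. These identity types should not be confused with the path spaces of $\Dom$, to which univalence refers.
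\end{remark}

\subsection{Booleans and recursion}

Let $\Bool$ be the domain $\Sp\times\Sp$, with the two points $e_0=(1,\emptyset)$ and $e_1=(\emptyset,1)$.

\begin{proposition}
\label{prop:bool}
Let $C$ be a type over $\Gamma\times\Bool$, and let $c_i$ be a term of $C(-,e_i)$ for $i=0,1$. There is a term $c$ of $C$ such that $c(-,e_i)\simeq c_i$ as terms.
\end{proposition}
\begin{proof}
For $\beta=(\beta_0,\beta_1)$, put $c(x,\beta)=(\beta_0\times c_0(x))\sqcup(\beta_1\times c_1(x))$, where $\beta_i$ is seen as a constant presheaf. This is polynomial by Lemma~\ref{lem:closure}. Since $\beta_i=\Map(e_i,\beta)$, the functoriality of $C$ gives maps $\beta_i\times c_i(x)\to\beta_i\times C(x,e_i)\to C(x,\beta)$. For $\beta=e_i$, one summand is empty and the other is $c_i$.
\end{proof}

\begin{proposition}
\label{prop:fix}
Let $f:\Gamma.A\to\Gamma.A$ be a morphism of $\Dom$ over $\Gamma$. There is a section $s$ of $\Gamma.A\to\Gamma$ in $\Dom$ such that $fs\simeq s$ over $\Gamma$.
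\end{proposition}
\begin{proof}
Let $s_0(x)=(x,\emptyset)$ and $s_{n+1}=fs_n$. These are polynomial sections. The unique transformation $s_0\to s_1$ over $\Gamma$ is cartesian, because the initial object of $U$ is strict. Since $f$ preserves pullbacks, its iterated images $s_n\to s_{n+1}$ are cartesian too. By Lemma~\ref{lem:closure}, the section $s=\colim_ns_n$ is polynomial. Since $f$ preserves filtered colimits, $fs\simeq\colim_ns_{n+1}\simeq s$.
\end{proof}

We can now summarize the structure of the model.

\begin{theorem}
\label{thm:model}
In the category $\Dom$ of domains and finitary polynomial functors:
\begin{enumerate}[(a),nosep]
\item display maps are stable under pullback, composition and dependent product along display maps, and include the equivalences and all maps to the terminal object;
\item there are identity types and booleans with dependent eliminators, and every type has fixed points;
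\item the display map $p$ over $U$ is a univalent classifier for all display maps.
\end{enumerate}
In particular, $U\to1$ is a pullback of $p$, namely along the terminal object of $U$.
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:ext}, Proposition~\ref{prop:display} and Theorem~\ref{thm:pi}. Part (b) is Propositions~\ref{prop:id}, \ref{prop:bool} and~\ref{prop:fix}. Part (c) is Proposition~\ref{prop:univalence}. Finally, $U/1\simeq U$.
\end{proof}

\section{A univalent universe containing itself}
\label{sec:hott}

We now turn to HoTT, where $=$ denotes the ordinary identity type. A \emph{subuniverse} of a univalent universe $\Type$ is a type $\sD=\sum_{X:\Type}\chi(X)$, where each $\chi(X)$ is a proposition. Its \emph{members} are the types satisfying $\chi$. A subuniverse is automatically univalent: for $X,Y:\sD$, the canonical map $(X=Y)\to(X\simeq Y)$ is an equivalence. We call it \emph{trivial} when all its members are contractible.

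We use Shulman's theorem~\cite[\S11]{Shu19} that every Grothendieck $\infty$-topos interprets Martin-L\"of type theory with univalent universes. There is one universe for each sufficiently large inaccessible cardinal $\kappa$, and it classifies the relatively $\kappa$-compact morphisms.

\begin{theorem}
\label{thm:hott}
There is a non-degenerate presheaf $\infty$-topos whose internal type theory has a subuniverse $\sD$ with the following properties. In particular, they are jointly consistent with HoTT.
\begin{enumerate}[(1)]
\item The unit type is a member of $\sD$. If $A:\sD$ and $B:A\to\sD$, then $\sum_{x:A}B(x)$ and $\prod_{x:A}B(x)$ are members of $\sD$.
\item The type $\sD$ is equivalent to a member of $\sD$.
\item There is a function $\fix:\prod_{A:\sD}(A\to A)\to A$ with paths $f(\fix_Af)=\fix_Af$.
\item There are $\Id:\prod_{A:\sD}A\to A\to\sD$ and $\refl:\prod_{A:\sD}\prod_{x:A}\Id_A(x,x)$, and a member $\Bool$ of $\sD$ with two distinct points. They have the usual dependent eliminators into families of members of $\sD$, with computation rules given by paths.
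\item For every $n$, the type $\sD$ is not $n$-truncated.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a larger universe of sets in which $\Dom$ is essentially small, and take the topos of presheaves of spaces on $\Dom$. We identify $\Dom$ with its image under the Yoneda embedding, which preserves the pullbacks that exist. Let $\Type$ be a universe large enough to classify $p$, and let $U\to\Type$ be the classifying map.

For a domain $\Gamma$, the space of maps $\Gamma\to\Type$ is a union of components of the space of presheaves over $\Gamma$. The map $U\to\Type$ sends $A:\Gamma\to U$ to $\Gamma.A$. By Proposition~\ref{prop:univalence} and the Yoneda lemma, it is a monomorphism. Its fibers are therefore propositions, and define a subuniverse $\sD\simeq U$. A family over a presheaf $X$ takes values in $\sD$ exactly when its pullback along every map from a domain to $X$ is a display map.

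(1) A map from $\Gamma$ to $\sum_{A:\sD}(A\to\sD)$ consists of a type $A$ over $\Gamma$ and a type $B$ over $\Gamma.A$. The dependent sum in the topos is the composite $\Gamma.A.B\to\Gamma$, which is a display map by Proposition~\ref{prop:display}. The dependent product in the topos is the presheaf on $\Dom/\Gamma$ given by the right-hand side of the equivalence of Theorem~\ref{thm:pi}, so it is represented by a display map. The unit type corresponds to the identities.

(2) The map $U\to1$ is a display map.

(3) By (1) and (2), the closed type $\Theta=\sum_{A:\sD}(A\to A)$ is equivalent to a member of $\sD$, and is therefore represented by a domain. Over $\Theta$, the generic $A$ is a display map, and the generic $f$ is an endomorphism of it. Proposition~\ref{prop:fix}, applied to this one instance, provides $\fix$ and the required family of paths.

(4) We obtain $\Id$ and $\refl$ from the constructions of Section~\ref{sec:model} for the generic type $\id:U\to U$. By (1) and (2), the type of premises of the eliminator,
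\[
  \sum_{A:\sD}\ \ \sum_{C:\prod_{x,y:A}\Id_A(x,y)\to\sD}\ \ \prod_{x:A}C(x,x,\refl_A(x)),
\]
is represented by a domain. Proposition~\ref{prop:id}, applied over this domain, provides the eliminator and its computation rule. The booleans are treated in the same way, using Proposition~\ref{prop:bool}.

It remains to prove the negative statements. Every domain has a point $1\to\Gamma$, so a subterminal presheaf is either empty or terminal. Hence the negation of a closed proposition holds as soon as the proposition fails. The points $e_0$ and $e_1$ are inequivalent objects of $\Sp\times\Sp$, which completes (4). The space of global points of $\sD$ is $U^\simeq$, which contains $\Sp^\simeq$ as a union of components. For $n\geq1$, the group $\pi_{n+1}$ of $\Sp^\simeq$ at $K(\mathbb{Z},n)$ is $\mathbb{Z}$. This proves (5) for every numeral. It then holds for all $n$ internally, because the natural numbers object is a coproduct of copies of $1$.
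\end{proof}

By (2) and (3), every function $F:\sD\to\sD$ has a fixed point $X\simeq F(X)$, with no hypothesis of variance or continuity. For instance, there is a type with $X\simeq\Bool\times(X\to X)$. Recursive types are thus produced by the same operator as recursive programs.

The last result shows that the theorem cannot be obtained with sets, and cannot be strengthened in two natural directions. Its part (b) is an easy counterpart of the theorem of Pitts and Taylor~\cite{PT89} that a locally cartesian closed category with a type of all types is degenerate.

\begin{proposition}
\label{prop:sharp}
In HoTT, let $\sD$ be a subuniverse satisfying (1) and (2). It is trivial in each of the following cases:
\begin{enumerate}[(a),nosep]
\item $\sD$ is a set;
\item (3) holds and $\sD$ is closed under the ordinary identity types;
\item (3) and the law of excluded middle hold.
\end{enumerate}
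\end{proposition}
\begin{proof}
Let $X$ be a member equivalent to $\sD$. If $X$ is a proposition, then every member is equal to the unit type, so $\sD$ is trivial.

(a) By univalence, the symmetry of $X\times X$ is a loop in $\sD$. It is therefore the identity, so $X$ is a proposition.

(b) Every member $A$ is inhabited by $\fix_A(\id)$. Applying this also to the types $x=y$ shows that every member is contractible.

(c) Suppose that $X$ is not contractible. The map $\sD\to\sD$ sending the contractible members to $X$, and the others to the unit type, has no fixed point. This contradicts (3) for $X$.
\end{proof}

\section{Future work}

In the topos of Theorem~\ref{thm:hott}, the sums and products of $\sD$ are those of the ambient type theory, and have its judgmental computation rules. In contrast, $\sD$ is only equivalent to one of its members. We do not know whether $\Dom$ can be presented by a strict model of $\lambda{*}$. Such a result would have to account for the loops created by the reductions of terms which have no normal form.

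Our construction uses infinitely coherent diagrams, and so takes place outside of type theory. The smaller universe of Section~\ref{sec:compare} only involves families of spaces, and is a natural first target for a formalization in the style of~\cite{FMLS,HM24}. We also do not know whether a non-trivial subuniverse satisfying (1) and (2) can be a groupoid.

Finally, every dependently typed term of the model has an expansion into monomials, by Lemma~\ref{lem:normal}, and formula \eqref{eq:web} expresses dependent products through the exponential. This suggests looking for a differential calculus for dependent types, in which types as well as terms have derivatives.

\end{document}
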